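# The Laplace expansion beyond the concentration threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laplace expansion of $\int_{\mathbb R^d}e^{-nf}$ is known to be valid for $d\le n^{1-\varepsilon}$, and $d=o(n)$ has been regarded as its natural limit. We show that it is not. For analytic $f$ and $d\le cn$, the classical series computes the integral with relative error $e^{-cn}$. For strongly convex analytic $f$, an explicit weighting of the same series does so at every fixed ratio $d/n$. We also treat regression and random-effects models, which violate the derivative bounds of the existing theory once $d^2\gg n$. For arbitrary designs we prove an all-orders expansion whose only small parameter is the largest leverage. It must be centred away from the mode: the usual expansion about the mode has worst-case threshold $d=n^{2/3}$.

## 1. Results

### 1.1 What was known

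Let $f:\mathbb R^d\to\mathbb R$ have global minimum $f(0)=0$, with $\nabla^2f(0)=\mathrm{Id}$. Put
$$I(\hbar)=(2\pi\hbar)^{-d/2}\int e^{-f/\hbar}\,dx,$$
and let $\pi_\hbar$ be the probability measure proportional to $e^{-f/\hbar}$. For fixed $d$, Laplace's method gives
$$\log I(1/n)\sim\sum_{k\ge1}b_kn^{-k},\qquad \pi_{1/n}(g)\sim\sum_{k\ge0}c_k(g)n^{-k}.$$
The coefficients depend only on derivatives at $0$.

Shun and McCullagh [17] studied these series formally for growing $d$, with regression and crossed random effects in mind. The leading term was justified, roughly for $d^3\ll n$, in [1, 19]. Katsevich [9] expanded $I$ to all orders with remainder $(d^2/n)^L$, covering generalized linear models with Gaussian design.

The best general result is due to Katsevich and Katsevich [10]. Suppose the derivatives of $f$ through order $2L+2$ have bounded operator norms near $0$, and $f$ grows suitably. Then the $L$-th remainder of $\log I$ is $O_L(d^{L+1}/n^L)$ when this quantity tends to zero. They describe $d/n\to0$ as the limit of the method, because beyond it $\pi_{1/n}$ does not concentrate at the minimizer. Results for larger $d$ use special structure, such as random designs [2], matrix models [7] or weakly coupled lattice potentials [18].

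Regression is a second gap. For a sample log-likelihood with Gaussian covariates, the $k$-th derivative has norm of order $1+d^{k/2}/n$ (see [9, §3]), so the hypotheses of [10] fail when $d^2\gg n$. Pitt [14] analyses the boundary case $d=O(\sqrt n)$. Ogden [12] estimates the terms of the formal series under absolute row-sum conditions, which cover nested random effects.

### 1.2 The proportional regime

Write $|\cdot|$ for the Euclidean norm on $\mathbb C^d$.

**Theorem 1.** *Suppose $f(x)\ge\kappa\min(|x|,|x|^2)$ with $\kappa>0$. Suppose $f$ extends holomorphically from the real unit ball to the complex unit ball, with $|f|\le M$ there. There is $C=C(\kappa,M)$ such that, whenever $L\ge1$ and $C(d+L)\le n$,*
$$\Big|\log I(1/n)-\sum_{k<L}b_kn^{-k}\Big|\le d\Big(\frac{C(d+L)}{n}\Big)^L.\tag{1.1}$$

The constant does not depend on $L$. If $d\le n/(4C)$, the error is therefore at most $d\,2^{-L}$ for all $L\le n/(4C)$. About $\log d$ terms give a vanishing error, and $cn$ terms give an exponentially small one.

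For larger ratios the terms can grow from the start, and we weight them. Given integers $J,\ell\ge1$, throw $k$ balls independently and uniformly into $J$ boxes, and put
$$\omega_k=\mathbb P\big(\text{for every }j,\text{ box }j\text{ receives fewer than }2^{j-1}\ell\text{ balls}\big).$$
Thus $\omega_k=1$ for $k<\ell$ and $\omega_k=0$ for $k\ge2^J\ell$.

**Theorem 2.** *Suppose $f$ extends holomorphically to the tube $\{|\operatorname{Im}z|<1\}$, where*
$$\operatorname{Re}\nabla^2f(z)\succeq\kappa\,\mathrm{Id}\succ0,\qquad |f(z)|\le M(1+|z|)^p.$$
*For every $\alpha>0$ there are $C,J$, depending only on $\alpha,\kappa,M,p$, with the following property. If $d\le\alpha n$, then (1.1) holds for all $L$, and for every $1\le\ell\le2^{-J}n$,*
$$\Big|\log I(1/n)-\sum_k\omega_kb_kn^{-k}\Big|\le2d\,2^{-\ell}.$$
*If $g$ is holomorphic on the tube with $|g|\le(1+|z|)^p$, then also*
$$\Big|\pi_{1/n}(g)-\sum_k\omega_kc_k(g)n^{-k}\Big|\le C2^{-\ell}.$$

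So the derivatives at the minimizer compute the integral to relative accuracy $e^{-cn}$ at any fixed ratio $d/n$, even when $d>n$.

**Remarks.**

1. Other radii $R$ reduce to radius $1$ by replacing $(f,n)$ with $(R^{-2}f(R\,\cdot),R^2n)$. In particular, Theorem 2 covers all strongly convex quartic polynomials whose coefficient tensors have bounded operator norm.

2. Analyticity is a stronger assumption than that of [10], but smoothness cannot suffice here. A smooth $f$ can be changed on the shell $|x|^2\approx d/n$ without changing any $b_k$.

3. The bound (1.1) is optimal jointly in $d$ and $L$, up to the value of $C$. For $f=|x|^2/2+|x|^4/24$, the number $24^kk!\,|b_k|$ is the $k$-th cumulant of $|G|^4$, with $G$ standard Gaussian. This is a sum of positive terms over connected Wick pairings. Keep the pairings that join one factor $|G|^2$ from each vertex into a ring. They contribute at least $(k-1)!\,d\,\mathbb E|G|^{2k}$. Hence $|b_k|\ge d\,(c(d+k))^k$.

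### 1.3 Regression with an arbitrary design

Let $F_0$ be a convex polynomial of degree at most two, and let $a_1,\dots,a_n\in\mathbb R^d\setminus\{0\}$. Put
$$F(x)=F_0(x)+\sum_{i=1}^n\phi_i(a_i\cdot x),\qquad Z=(2\pi)^{-d/2}\int e^{-F}.$$
Assume that $Z<\infty$ and that the $\phi_i$ are smooth, with
$$\phi_i''>0,\qquad|\phi_i^{(k)}|\le\Lambda_k\phi_i''\quad(k\ge3).\tag{1.2}$$
This covers logistic, Poisson and negative binomial regression with flat or Gaussian priors. It also covers the corresponding mixed and Gaussian process models.

At a point $m$ define
$$H=\nabla^2F(m),\qquad w_i=\phi_i''(a_i\cdot m),\qquad h_{ij}=a_i^\top H^{-1}a_j,\qquad h_i=h_{ii},$$
$$h=\max_ih_i,\qquad d_*=\sum_iw_ih_i\le\min(d,n).$$
We call $h$ the leverage and $d_*$ the effective dimension. For balanced designs, $h\asymp d/n$. Put
$$\beta_k(m)=\sum_{G=(V,E)}\frac{(-1)^{|V|}}{|\operatorname{Aut}G|}\sum_{i:V\to\{1,\dots,n\}}\ \prod_{v\in V}\phi_{i_v}^{(\deg v)}(a_{i_v}\cdot m)\prod_{uv\in E}h_{i_ui_v}.\tag{1.3}$$
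The sum is over connected **bridgeless** multigraphs with $|E|-|V|=k$ and all degrees at least $3$. Loops are allowed, and automorphisms act on half-edges. For example,
$$\beta_1=-\frac18\sum_i\phi_i^{(4)}h_i^2+\frac1{12}\sum_{i,j}\phi_i'''\phi_j'''h_{ij}^3.$$
Finally, define the truncated effective actions
$$\Gamma_0=F,\qquad\Gamma_L=F+\tfrac12\log\det\nabla^2F-\sum_{k=1}^{L-1}\beta_k\quad(L\ge1).$$

**Theorem 3.** *Let $K\ge0$ and $1\le L\le2K+1$. There are $c,C>0$, depending only on $K$ and $(\Lambda_k)$, such that at every critical point $m$ of $\Gamma_K$ with $h\le c$,*
$$|\log Z+\Gamma_L(m)|\le Cd_*h^L.$$
*Moreover, with $\varrho(u)=\sqrt{1+u^2}-1$, the mean $\bar x$ of $\pi\propto e^{-F}$ satisfies*
$$\sum_iw_i\,\varrho\big(a_i\cdot(\bar x-m)\big)\le Cd_*h^{2K+1}.$$

No relation between $d$ and $n$ is assumed, and $h,d_*$ are evaluated at the single point $m$. The case $K=0$ says that the ordinary Laplace approximation of $\log Z$ has error $O(d_*h)$. Section 5 deduces vanishing errors for logistic regression with $d\le n^{1-\varepsilon}$, and for crossed random effects. When $h$ is a small constant, the theorem gives a small error per dimension, not a vanishing total error.

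The classical terms $\hat b_k$ are given by (1.3) at the mode $\hat x$, with bridges allowed. The next theorem shows how far they can be used.

**Theorem 4.** *Let $\mathrm{Rem}_L=\log Z+\Gamma_1(\hat x)-\sum_{k<L}\hat b_k$, and evaluate $h$ at $\hat x$.*

*(a) There are $c,C$, depending only on $L$ and $(\Lambda_k)$, such that $h\sqrt d\le c$ implies $|\mathrm{Rem}_L|\le Cd^{3/2}(h\sqrt d)^L$. Hence, if $h=O(d/n)$ and $d\le n^{2/3-\varepsilon}$, then $\mathrm{Rem}_L\to0$ for all large $L$.*

*(b) There is a sequence of Poisson regressions with $h=O(d/n)$ and $d\sim n^{2/3}$ such that $\liminf n^{-1/3}|\mathrm{Rem}_L|>0$ for every $L$. For the same sequence, Theorem 3 gives error $O(n^{-1/3})$.*

### 1.4 Methods

Theorems 1 and 2 rest on one observation. On holomorphic functions in a ball or tube, all but at most two coordinate directions cost only half a derivative. This is the complex-tangential gain of several complex variables [15, §6.4]. Continuing a series by analyticity is in the spirit of Barvinok's method [3], and Langevin dynamics was used to prove analyticity for matrix models in [7].

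Theorem 3 uses stochastic quantization [13], which has been applied to perturbation remainders in field theory [16]. The new ingredients are a centred dynamics and the dimension-free product estimate of Lemma 8.

In each proof, $c$ and $C$ depend only on the parameters named in the theorem.

## 2. Proof of Theorem 1

For a homogeneous polynomial $P$, put $|P|_\infty=\sup_{z\in\mathbb C^d,\,|z|\le1}|P(z)|$.

**Lemma 5.** *If $P$ is homogeneous of degree $k\ge1$ and $|z|\le1$, then*
$$|\nabla P(z)|\le ek|P|_\infty,\qquad|\Delta P(z)|\le11k(d+k)|P|_\infty.$$

*Proof.* Normalize $|P|_\infty=1$. Cauchy's estimate on a disc of radius $1/k$ bounds first and second derivatives in any unit direction by $ek$ and $2ek^2$.

Choose a real orthonormal basis with $e_3,\dots,e_d$ orthogonal to $\operatorname{Re}z$ and $\operatorname{Im}z$. For $j\ge3$ we have $|z+\zeta e_j|^2=|z|^2+|\zeta|^2$. A disc of radius $k^{-1/2}$ therefore gives $|\partial_j^2P(z)|\le2\sqrt e\,k$. Sum over $j$. ∎

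For $g=\sum g_k$, expanded in homogeneous polynomials, let $\|g\|_r=\sum r^k|g_k|_\infty$. Write $f=z\cdot z/2+V$. Cauchy's estimate gives $|f_k|_\infty\le M$.

On series without constant term, let $\mathcal N=z\cdot\nabla$ and $\mathcal B=\nabla V\cdot\nabla\mathcal N^{-1}$. By Lemma 5,
$$\|\mathcal Bg\|_r\le e^2M\sum_{j\ge3}jr^{j-2}\,\|g\|_r.$$
Fix $\rho=\rho(M)\le1/4$ so that the right side is at most $\frac12\|g\|_r$ for $r\le2\rho$. For any $g$ of finite norm, put
$$v=(1+\mathcal B)^{-1}(g-g(0)),\qquad u=\mathcal N^{-1}v,\qquad Sg=\Delta u.$$
Then $\nabla f\cdot\nabla u=g-g(0)$ and $\|v\|_r\le2\|g\|_r$. Also $|\nabla u|\le C\|g\|_\rho$ on the ball of radius $\rho$.

Suppose $r\le2\rho$ and $r'=2^{-1/L}r\ge\rho$. Since $k2^{-k/L}\le L$, Lemma 5 gives
$$\|Sg\|_{r'}\le\sum_k11(d+k)(r')^{k-2}|v_k|_\infty\le22\rho^{-2}(d+L)\|g\|_r.$$
Consequently,
$$\|S^kg\|_\rho\le(C(d+L))^k\|g\|_{2\rho}\qquad(k\le L).\tag{2.1}$$

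Let $0\le\chi\le1$ be smooth, equal to $1$ on $|x|\le\rho/2$ and supported in $|x|<\rho$, with $|\nabla\chi|\le C$. Define $I_\chi$ and the probability measure $\mu_\hbar$ by inserting $\chi$ into the definitions of $I$ and $\pi_\hbar$.

Assume $d\hbar\le c$. Since $f\le C|x|^2$ on the support of $\chi$, comparison with a Gaussian gives $I_\chi\ge C^{-d}$. On $|x|\ge\rho/2$ we have $f\ge c+c|x|$, and
$$(2\pi\hbar)^{-d/2}\int e^{-c|x|/\hbar}dx\le(C\sqrt{d\hbar})^d.$$
Thus, for $d\hbar$ small enough, the region $|x|\ge\rho/2$ contributes at most $e^{-c/\hbar}I_\chi$ to $I$. In particular, $0\le\log I-\log I_\chi\le e^{-c/\hbar}$.

Integration by parts now gives
$$\mu_\hbar(g)-g(0)=\mu_\hbar(\nabla f\cdot\nabla u)=\hbar\,\mu_\hbar(Sg)+O(e^{-c/\hbar}\|g\|_\rho).$$
Iterate this identity, using (2.1) and $e^{-c/\hbar}\le(L\hbar/c)^L$. For $(d+L)\hbar\le c$ we get
$$\Big|\mu_\hbar(g)-\sum_{k<L}\hbar^kS^kg(0)\Big|\le(C(d+L)\hbar)^L\|g\|_{2\rho}.\tag{2.2}$$

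Finally, $\hbar^2\partial_\hbar\log I_\chi=\mu_\hbar(f)-d\hbar/2$, while $f(0)=0$, $Sf(0)=d/2$ and $I_\chi(0+)=1$. Apply (2.2) to $f$ with $L+1$ in place of $L$, and integrate in $\hbar$:
$$\Big|\log I(\hbar)-\sum_{k=1}^{L-1}\frac{S^{k+1}f(0)}k\hbar^k\Big|\le(C(d+L))^{L+1}\hbar^L.$$
By uniqueness of asymptotic expansions, the coefficients are the $b_k$. Since $d+L\le2^Ld$, this proves (1.1). ∎

## 3. Proof of Theorem 2

Throughout, $0\le\hbar\le\alpha/d$ and $\pi_0=\delta_0$. Put $W(z)=(1+|z|)^p$.

### 3.1 Complex Langevin dynamics

For $z$ in the tube and a real Brownian motion $B$, solve
$$dZ_t^z=-\nabla f(Z_t^z)\,dt+\sqrt{2\hbar}\,dB_t,\qquad Z_0^z=z.$$
The tube is convex, and the Hermitian part of $\nabla^2f$ is $\operatorname{Re}\nabla^2f$. Hence
$$|Z_t^z-Z_t^{z'}|\le e^{-\kappa t}|z-z'|,\qquad|\operatorname{Im}Z_t^z|\le e^{-\kappa t}|\operatorname{Im}z|.\tag{3.1}$$
The second inequality is the case $z'=\bar z$ of the first. Real solutions exist for all time by convexity, and then so do complex ones by (3.1). They depend holomorphically on $z$.

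Integration by parts and $x\cdot\nabla f\ge\kappa|x|^2$ give
$$\kappa\,\pi_\hbar(|x|^{2j})\le\hbar(d+2j-2)\,\pi_\hbar(|x|^{2j-2}).$$
So $\pi_\hbar(W)\le C$. Comparison with a stationary solution, using (3.1), gives $\mathbb EW(Z_t^z)\le CW(z)$ for all $t$.

For $g$ holomorphic on $\{|\operatorname{Im}z|^2<s\}$, define
$$\|g\|_s=\sup_{|\operatorname{Im}z|^2<s}\frac{(s-|\operatorname{Im}z|^2)\,|g(z)|}{W(z)},$$
$$P_tg(z)=\mathbb Eg(Z_t^z),\qquad S_\hbar g=\int_0^\infty\Delta P_tg\,dt.$$

**Lemma 6.** *For $1/4\le s'<s\le1/2$,*
$$\|S_\hbar g\|_{s'}\le C\Big(d+\frac1{s-s'}\Big)\|g\|_s.$$

*Proof.* Normalize $\|g\|_s=1$. Fix $z$ with $y=\operatorname{Im}z$ and $|y|^2<s'$. Put
$$\sigma=s-|y|^2,\qquad\tau=s-e^{-2\kappa t}|y|^2\ge c\min(\sigma+t,1),$$
$$\Omega=\{z':|z'-z|\le1,\ |\operatorname{Im}z'|^2\le|y|^2+\tau/2\}.$$
The set $\Omega$ lies in the unit tube. For $z'\in\Omega$, (3.1) gives $|\operatorname{Im}Z_t^{z'}|^2\le s-\tau/2$. So $P_tg$ is holomorphic near $\Omega$, and $|P_tg|\le CW(z)/\tau$ on $\Omega$.

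Choose a real orthonormal basis with $e_2,\dots,e_d\perp y$. The set $\Omega$ contains the complex disc about $z$ of radius $\tau/5$ in direction $e_1$. In each other direction it contains the disc of radius $\sqrt{\tau/2}$. Cauchy's estimate gives
$$|\Delta P_tg(z)|\le CW(z)(d\tau^{-2}+\tau^{-3}).$$
The integral over $t\le1$ is therefore at most $CW(z)(d/\sigma+1/\sigma^2)$.

For $t\ge1$ we have $\tau\ge c$. Cauchy's estimate then gives $|\nabla g|\le CW$ on the convex set $\{|\operatorname{Im}\cdot|^2\le s-\tau/2\}$. By (3.1),
$$|P_tg(z')-P_tg(z)|\le Ce^{-\kappa t}W(z)\qquad(z'\in\Omega).$$
Hence $|\Delta P_tg(z)|\le Cde^{-\kappa t}W(z)$.

Integrate in $t$, multiply by $s'-|y|^2\le\sigma$, and use $\sigma\ge s-s'$. ∎

### 3.2 Derivatives in $\hbar$

Let $\|g\|_s<\infty$ for some $s\in(1/4,1/2]$. On $\mathbb R^d$, the derivatives of $f$ and $P_tg$ grow polynomially, by Cauchy's estimate. For $\hbar'\in[0,\alpha/d]$, the backward Kolmogorov equation and integration by parts give
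$$\frac d{dt}\pi_{\hbar'}(P_tg)=\pi_{\hbar'}(\hbar\Delta P_tg-\nabla f\cdot\nabla P_tg)=(\hbar-\hbar')\,\pi_{\hbar'}(\Delta P_tg).$$
As $t\to\infty$, $P_tg\to\pi_\hbar(g)$ pointwise, dominated by a multiple of $W$. Integrating in $t$ gives the exact identity
$$\pi_{\hbar'}(g)=\pi_\hbar(g)+(\hbar'-\hbar)\,\pi_{\hbar'}(S_\hbar g).\tag{3.2}$$
Iterating it shows that, for $\hbar>0$,
$$\partial_\hbar^k\pi_\hbar(g)=k!\,\pi_\hbar(S_\hbar^kg).$$

When $\hbar=0$ we have $\nabla^2P_tf(0)=e^{-2t}\,\mathrm{Id}$, so $S_0f(0)=d/2$. Two applications of (3.2) give
$$\partial_\hbar\log I=\hbar^{-2}\big(\pi_\hbar(f)-d\hbar/2\big)=\pi_\hbar(S_0^2f).$$
Now apply Lemma 6 repeatedly, with equally spaced values of $s$ from $1/2$ down to $1/4$. For $k\ge1$,
$$\frac{|\partial_\hbar^k\pi_\hbar(g)|}{k!}\le(C(d+k))^k\|g\|_{1/2},\qquad
\frac{|\partial_\hbar^k\log I|}{k!}\le(C(d+k))^{k+1}\le d\,(C'(d+k))^k.\tag{3.3}$$
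All derivatives are bounded, so both functions extend smoothly to $\hbar=0$. Their Taylor coefficients there are $c_k(g)$ and $b_k$. Taylor's theorem gives (1.1).

### 3.3 Summation

**Lemma 7.** *Let $A\ge1$ and $J\ge8A^2$. Suppose $\Phi\in C^\infty[0,1]$ satisfies $|\Phi^{(k)}|\le DA^kk!$ for $1\le k\le2^J\ell$. Then*
$$\Big|\Phi(1)-\sum_k\omega_k\frac{\Phi^{(k)}(0)}{k!}\Big|\le2D\,2^{-\ell}.$$

*Proof.* Put
$$L_j=2^{j-1}\ell,\qquad Q_j(x)=\prod_{i=1}^j\sum_{k<L_i}\frac{(x/J)^k}{k!},\qquad s_j=(Q_j(\partial)\Phi)(1-j/J).$$
Then $s_0=\Phi(1)$. Since $Q_J(x)=\sum\omega_kx^k/k!$, the weighted sum equals $s_J$.

The polynomial $Q_{j-1}$ has degree less than $L_j$, and its $k$-th coefficient lies in $[0,1/k!]$. Taylor's theorem for $Q_{j-1}(\partial)\Phi$, on an interval of length $1/J$, gives
$$|s_{j-1}-s_j|\le DJ^{-L_j}\sum_{k<L_j}\binom{k+L_j}kA^{k+L_j}\le D(4A^2/J)^{L_j}\le D2^{-L_j}.$$
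Sum over $j$. ∎

Apply the lemma to $\Phi(t)=\log I(t/n)$ and to $\Phi(t)=\pi_{t/n}(g)$. By (3.3), its hypothesis holds for $k\le n$ with $A=C(1+\alpha)$. This proves Theorem 2. ∎

## 4. Proof of Theorem 3

### Step 1. A strongly convex model

After an affine change of variables, $m=0$ and $H=\mathrm{Id}$. Put $\delta_i=|a_i|=\sqrt{h_i}$ and $\delta=\sqrt h$. Steps 1–4 use only $h\le1$, and not that $m$ is critical.

Since $\sum w_ia_ia_i^\top\preceq\mathrm{Id}$, for all $v\in\mathbb R^d$ and $u\in\mathbb R^n$,
$$\sum_iw_i(a_i\cdot v)^2\le|v|^2,\qquad\Big|\sum_iw_iu_ia_i\Big|^2\le\sum_iw_iu_i^2.\tag{4.1}$$
Write
$$F(y)=F(0)+\nabla F(0)\cdot y+\tfrac12|y|^2+\sum_iw_i\psi_i^\circ(a_i\cdot y),$$
where $w_i\psi_i^\circ$ is $\phi_i$ minus its quadratic Taylor polynomial. By (1.2), $|(\psi_i^\circ)^{(k)}(u)|\le\Lambda_ke^{\Lambda_3|u|}$ for $k\ge3$.

Choose $r\in(0,1]$, depending only on $\Lambda_3$, so that $|(\psi_i^\circ)''|\le1/2$ on $[-2r,2r]$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-r,r]$ and supported in $[-2r,2r]$. Define $\psi_i$ by
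$$\psi_i''=\chi\,(\psi_i^\circ)'',\qquad\psi_i(0)=\psi_i'(0)=0.$$
Then $\psi_i=\psi_i^\circ$ on $[-r,r]$ and $|\psi_i''|\le1/2$. Each higher derivative is bounded uniformly in $i$.

For $0<t\le1$ put
$$V_t(y)=t^{-2}\sum_iw_i\psi_i(t\,a_i\cdot y),\qquad
\Psi(t)=\min_{j\in\mathbb R^d}\log\int e^{-|y|^2/2-V_t(y)+j\cdot y}\frac{dy}{(2\pi)^{d/2}}.$$
Let $j_t$ be the minimizer, and $\nu_t$ the probability measure proportional to the integrand at $j_t$. Then $\nu_t$ has mean zero, and
$$j_t=\nu_t(\nabla V_t),\qquad\Psi'(t)=-\nu_t(\partial_tV_t).\tag{4.2}$$
Its potential has Hessian at least $\frac12\mathrm{Id}$. Concentration for strongly log-concave measures gives
$$\nu_t(|a_i\cdot y|>u)\le2e^{-u^2/(4h_i)}.\tag{4.3}$$

We identify coefficients using a classical fixed-dimensional fact. For $\tilde F=|x|^2/2+V_1$, consider
$$j\mapsto\hbar\log\Big((2\pi\hbar)^{-d/2}\int e^{-(\tilde F(x)-j\cdot x)/\hbar}dx\Big).$$
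Its Legendre transform has the asymptotic expansion
$$\tilde F+\tfrac\hbar2\log\det\nabla^2\tilde F-\sum_{k\ge1}\hbar^{k+1}\beta_k,$$
where the $\beta_k$ are formed from $\tilde F$. The expansion exists and can be differentiated termwise, by Laplace's method with parameters and the implicit function theorem. Its coefficients are given by the theorem on one-particle irreducible graphs ([8]; [6, Ch. 3]).

Near $0$, $\tilde F-F$ is affine. With $\hbar=t^2$, the Legendre transform has value $-t^2\Psi(t)$ and gradient $tj_t$ at $0$. So, as $t\to0$ with everything else fixed,
$$\Psi(t)\sim\sum_{k\ge1}t^{2k}\beta_k(0),\qquad j_t\sim\tfrac t2\nabla\log\det\nabla^2F(0)-\sum_{k\ge1}t^{2k+1}\nabla\beta_k(0).\tag{4.4}$$
We now prove uniform remainder bounds for these two expansions.

### Step 2. The centred dynamics

Let $B$ be a two-sided Brownian motion in $\mathbb R^d$. Let $Y_s$ be the stationary Langevin process for $\nu_t$ driven by $B$. Put
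$$y_i(s)=a_i\cdot Y_s,\qquad g_i(s)=\sqrt2\int_{-\infty}^se^{-(s-u)}a_i\cdot dB_u.$$
For a family of processes $\xi=(\xi_i)$, define
$$\|\xi\|_w^2=\sup_s\sum_iw_i\,\mathbb E\xi_i(s)^2,$$
$$(\mathcal K\xi)_i(s)=\sum_jh_{ij}w_j\int_{-\infty}^se^{-(s-u)}\big(\xi_j(u)-\mathbb E\xi_j(u)\big)\,du.$$
By (4.1), $\|\mathcal K\xi\|_w\le\|\xi\|_w$. Variation of constants and (4.2) give
$$y=g-\mathcal K\big[t^{-1}\psi'(ty)\big],\tag{4.5}$$
where $\psi'$ acts componentwise. The formal solution $\sum t^ky^{(k)}$ is given by $y^{(0)}=g$ and $y^{(k)}=-\mathcal K\zeta^{(k)}$, where
$$\zeta_i^{(k)}=\sum_{l\ge2}\frac{\psi_i^{(l+1)}(0)}{l!}\sum_{(k_1+1)+\dots+(k_l+1)=k+1}y_i^{(k_1)}\cdots y_i^{(k_l)}.\tag{4.6}$$
These processes are stationary and do not depend on $t$. They are Wiener polynomials of degree at most $k+1$, that is, sums of Wiener chaoses of order at most $k+1$.

### Step 3. Dimension-free bounds

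Let $D$ be the Malliavin derivative, with values in $\mathfrak H=L^2(\mathbb R;\mathbb R^d)$. We use three standard facts about Wiener polynomials $X$ of bounded degree [11, Ch. 2]:

- their $L^p$ norms, $2\le p<\infty$, are comparable;
- $\mathbb E\|D^qX\|^2\le C\,\mathbb EX^2$;
- $\operatorname{Var}X=\sum_{q\ge1}\|\mathbb ED^qX\|^2/q!$.

For a family $\xi$ of such processes, define $\langle\xi\rangle=\sup_{i,s}\|\xi_i(s)\|_{L^2}$ and
$$[\xi]^2=\sup_{s,\ q\ge1,\ x}\ \sum_iw_i\,\mathbb E\langle D^q\xi_i(s),x\rangle^2.$$
Here $x$ ranges over deterministic unit vectors of $\mathfrak H^{\otimes q}$.

**Lemma 8.** *For componentwise products, and with $C$ depending only on the degrees,*
$$[\xi\eta]\le C\big([\xi]\langle\eta\rangle+\langle\xi\rangle[\eta]\big),\qquad[\mathcal K\xi]\le[\xi],\qquad\|(\mathcal K\xi)_i(s)\|_{L^2}\le C\delta_i[\xi].$$

*Proof.* By the Leibniz rule, $\langle D^q(\xi_i\eta_i),x\rangle$ is a sum of $2^q$ terms $\langle D^a\xi_i\otimes D^b\eta_i,x'\rangle$. Here $a+b=q$, and $x'$ is $x$ with its tensor factors permuted. Only $q$ up to the total degree matters. By symmetry assume $a\ge1$.

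Write $x'=\sum_lx_l\otimes e_l$, with $(e_l)$ an orthonormal basis of $\mathfrak H^{\otimes b}$. Then $\sum\|x_l\|^2=1$, and
$$\langle D^a\xi_i\otimes D^b\eta_i,x'\rangle^2\le\|D^b\eta_i\|^2\sum_l\langle D^a\xi_i,x_l\rangle^2.$$
Comparability of norms gives $\mathbb E X^2X'^2\le C\,\mathbb EX^2\,\mathbb EX'^2$ for polynomials of bounded degree. Applying this coordinate by coordinate, the right side has expectation at most
$$C\langle\eta\rangle^2\sum_l\mathbb E\langle D^a\xi_i,x_l\rangle^2.$$
Summing against $w_i$ gives at most $C\langle\eta\rangle^2[\xi]^2$. This proves the first bound.

The second follows from (4.1) and Minkowski's inequality.

For the third, let $q\ge1$ and $\|x\|=1$. By (4.1),
$$|\langle\mathbb ED^q(\mathcal K\xi)_i(s),x\rangle|\le\sup_u\Big|a_i\cdot\sum_jw_ja_j\,\mathbb E\langle D^q\xi_j(u),x\rangle\Big|\le\delta_i[\xi].$$
Since $(\mathcal K\xi)_i(s)$ has mean zero, the variance formula finishes the proof. ∎

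We have $[g]\le1$ by (4.1), and $\|g_i(s)\|_{L^2}=\delta_i$. Induction using (4.6) and Lemma 8 now gives
$$[y^{(k)}]\le C_k\delta^k,\qquad\|y_i^{(k)}(s)\|_{L^p}\le C_{k,p}\,\delta_i\delta^k.\tag{4.7}$$
Indeed, in each product in (4.6), one factor costs $\delta^{k_j}$ and every other factor costs $\delta^{k_{j'}+1}$. So $[\zeta^{(k)}]\le C_k\delta^k$, and the last two bounds of Lemma 8 close the induction. Hölder's inequality also gives $\|\zeta_i^{(k)}\|_{L^2}\le C_k\delta_i\delta^k$.

### Step 4. Remainders

Fix $N\ge0$ and put $\hat y=\sum_{k\le N}t^ky^{(k)}$. Expand $\psi_i'$ to degree $N+1$. By (4.7),
$$t^{-1}\psi_i'(t\hat y_i)=\sum_{k=1}^Nt^k\zeta_i^{(k)}+R_i,\qquad\|R_i\|_{L^2}\le C\delta_i(t\delta)^{N+1}.\tag{4.8}$$
To see this, note that each monomial carrying $t^k$ has norm at most $C\delta_i(t\delta)^k$, and the Taylor remainder is at most $Ct^{N+1}|\hat y_i|^{N+2}$.

Thus $\hat y=g-\mathcal K[t^{-1}\psi'(t\hat y)-R]$. Subtract this from (4.5) and use $|\psi_i''|\le1/2$:
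$$\|y-\hat y\|_w\le2\|R\|_w\le C\sqrt{d_*}\,(t\delta)^{N+1}.\tag{4.9}$$

*The value $\Psi(1)$.* Put $\theta_i(u)=u\psi_i'(u)-2\psi_i(u)$. By (4.2),
$$\Psi'(t)=-\sum_iw_i\,\mathbb E\,t^{-3}\theta_i(ty_i).$$
Since $\theta_i''=u\psi_i'''$, we have $|\theta_i'(u)|\le Cu^2$, and the higher derivatives of $\theta_i$ are bounded. By (4.3), (4.7) and (4.9), replacing $y$ by $\hat y$ changes the sum by at most
$$C\|y-\hat y\|_w\Big(\sum_iw_i\delta_i^4\Big)^{1/2}\le Cd_*\delta(t\delta)^{N+1}.$$
Expand $\theta_i$ to degree $N+3$. As in (4.8), $\mathbb E\,t^{-3}\theta_i(t\hat y_i)$ is a polynomial in $t$ of degree at most $N$, up to an error $C\delta_i^2\delta(t\delta)^{N+1}$.

Take $N=2L-2$ and integrate from $\Psi(0+)=0$. Then $\Psi$ is a polynomial of degree less than $2L$, up to an error $Cd_*h^Lt^{2L}$. By (4.4), that polynomial is $\sum_{k<L}t^{2k}\beta_k(0)$. Hence
$$\Big|\Psi(1)-\sum_{k<L}\beta_k(0)\Big|\le Cd_*h^L.\tag{4.10}$$

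*The vector $j_1$.* Take $N=2K$ and put
$$e_i(t)=\mathbb E\,t^{-1}\psi_i'(ty_i)-\sum_{k=1}^{2K}t^k\,\mathbb E\zeta_i^{(k)}.$$
By (4.8) and (4.9), $\sum w_ie_i(t)^2\le Cd_*(t\delta)^{4K+2}$. Also $|e_i(t)|\le Ch$, since $|\psi_i'(u)|\le Cu^2$ and $|\mathbb E\zeta_i^{(k)}|\le C\delta_i\delta$.

Compare $j_t=\sum w_ia_i\,\mathbb E\,t^{-1}\psi_i'(ty_i)$ with (4.4), through order $t^{2K}$. This gives
$$\nabla(\Gamma_K-F)(0)=\sum_iw_ia_i\sum_{k=1}^{2K}\mathbb E\zeta_i^{(k)},\qquad|\nabla(\Gamma_K-F)(0)|\le C\sqrt{d_*h}.\tag{4.11}$$
With $e_i=e_i(1)$, we conclude that
$$\nabla F(0)+j_1=\nabla\Gamma_K(0)+\sum_iw_ie_ia_i,\qquad|e_i|\le Ch,\qquad\sum_iw_ie_i^2\le Cd_*h^{2K+1}.\tag{4.12}$$

### Step 5. Returning to $F$

A union bound over $i$ would cost a factor depending on $n$, so we use transport instead. Let
$$U(y)=F(0)+\tfrac12|y|^2+V_1(y)-j_1\cdot y,\qquad\mathcal E=\log\frac{\int e^{-U}}{\int e^{-F}}=\Psi(1)-F(0)-\log Z.$$
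By (4.10), the first claim of the theorem follows once $|\mathcal E|\le Cd_*h^{2K+1}$.

Put $\vartheta_i=\psi_i^\circ-\psi_i$. Since $\nabla\Gamma_K(0)=0$, (4.12) gives
$$(F-U)(y)=\sum_iw_i\big(\vartheta_i(a_i\cdot y)+e_i\,a_i\cdot y\big).$$
Let $Y\sim\nu_1$ and $Y_i=a_i\cdot Y$. The functions $\vartheta_i,\vartheta_i'$ vanish on $[-r,r]$ and are bounded by $Ce^{C|u|}$. By (4.3),
$$\mathbb P(|Y_i|>r)^{1/2}+\|\vartheta_i(Y_i)\|_{L^2}+\|\vartheta_i'(Y_i)\|_{L^2}\le\varepsilon_i:=Ce^{-c/h_i}.$$
Since $\varepsilon_i\le Ch_i^{2K+2}$, we have $\sum w_i\varepsilon_i\le Cd_*h^{2K+1}$. Jensen's inequality and $\mathbb EY=0$ give the upper bound
$$\mathcal E\le\mathbb E(F-U)(Y)\le\sum_iw_i\varepsilon_i.\tag{4.13}$$

For the lower bound, write $\mathcal D_U(x,y)=U(x)-U(y)-\nabla U(y)\cdot(x-y)$, and similarly for other functions. We use the transport inequality of Bobkov and Ledoux ([4]; [5, Prop. 1]). For $\nu_1\propto e^{-U}$ with $U$ convex, it provides a coupling of $X\sim\pi$ and $Y\sim\nu_1$ such that
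$$\mathbb E\,\mathcal D_U(X,Y)\le\mathrm{KL}(\pi\|\nu_1).$$
Put $X_i=a_i\cdot X$. Since $\mathcal E=\mathrm{KL}(\pi\|\nu_1)+\mathbb E(F-U)(X)$, rearranging gives
$$\mathcal E\ge\mathbb E\,\mathcal D_F(X,Y)+\sum_iw_i\,\mathbb E\big[\vartheta_i(Y_i)+\vartheta_i'(Y_i)(X_i-Y_i)+e_iX_i\big].\tag{4.14}$$

Let $T_i=\mathbb E\varrho(X_i-Y_i)$. The variable $X_i$ is log-concave, so Borell's lemma gives $\|X_i\|_{L^2}\le C\,\mathbb E|X_i|$. Since $|u|\le1+\varrho(u)$, it follows that
$$\|X_i-Y_i\|_{L^2}\le C(1+T_i).$$
We now bound the terms of (4.14).

- On $[-2r,2r]$ we have $\phi_i''\ge w_i/2$. So $\mathcal D_{\phi_i}(x,y)\ge c_0w_i\varrho(x-y)$ whenever $|y|\le r$, with $c_0=c_0(r)>0$. By convexity and Cauchy–Schwarz,
$$\mathbb E\,\mathcal D_F(X,Y)\ge\sum_iw_i\big(c_0T_i-C\varepsilon_i(1+T_i)\big).$$
- The two terms containing $\vartheta_i$ have expectation at most $C\varepsilon_i(1+T_i)$ in absolute value.
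- For small $h$ we have $|e_i|\le c_0/4$. The convex conjugate of $\varrho$ is at most $u^2$ on $[-1,1]$. Also $\varrho(\mathbb EX_i)\le T_i$, because $\mathbb EY_i=0$. Hence $|e_i\,\mathbb EX_i|\le c_0T_i/4+Ce_i^2$.

For $h$ small enough, these estimates give
$$\mathcal E\ge\frac{c_0}2\sum_iw_iT_i-C\sum_iw_i(\varepsilon_i+e_i^2).$$
Together with (4.12) and (4.13), this bounds both $|\mathcal E|$ and $\sum w_iT_i$ by $Cd_*h^{2K+1}$. The second bound gives the claim about the mean, since $\varrho(\mathbb EX_i)\le T_i$. ∎

## 5. Two applications

We first give a criterion for the centre $m$ to exist. Let $\hat H$ and $\hat h$ be the Hessian and leverage at the mode $\hat x$.

**Lemma 9.** *Given $\lambda\ge1$, $K$ and $(\Lambda_k)$, there is $A$ with the following property. Suppose $\lambda\hat h\le1$, and $\lambda^{-1}\hat H\preceq\nabla^2F\preceq\lambda\hat H$ on the ellipsoid*
$$|\hat H^{1/2}(x-\hat x)|\le R:=A\sqrt{d\hat h}.$$
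*Then $\Gamma_K$ has a critical point in the ellipsoid, with leverage at most $\lambda\hat h$.*

*Proof.* The leverage is at most $\lambda\hat h$ throughout the ellipsoid. At a boundary point $x$, apply (4.11) with centre $x$:
$$(x-\hat x)\cdot\nabla\Gamma_K(x)\ge\lambda^{-1}R^2-C\lambda R\sqrt{d\hat h}.$$
This is positive for $A>C\lambda^2$. So the minimum of $\Gamma_K$ over the ellipsoid is interior. ∎

**Corollary 10 (logistic regression).** *Let the $a_i$ be independent standard Gaussian vectors, and let $\phi_i(u)=\log(1+e^u)-y_iu$. Given $b$ and $L$, there are $c,C$ such that, for $d\le cn$, the following holds with probability at least $1-C/n$. For all responses $y_i$ and all $F_0$ for which $F$ has a minimizer of norm at most $b$, the function $\Gamma_L$ has a critical point $m$ with $|m-\hat x|\le1$ and*
$$|\log Z+\Gamma_L(m)|\le Cd\Big(\frac{d+\log n}n\Big)^L.$$

*Proof.* Consider the sets
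$$\{a:|a\cdot x|\le3(b+1),\ |a\cdot v|\ge1/2\},\qquad|x|\le b+1,\quad|v|=1.$$
Each has Gaussian measure at least $1/2$, and the class has VC dimension $O(d)$. By the Vapnik–Chervonenkis inequality, with probability at least $1-Ce^{-cn}$ each set contains at least $n/4$ of the $a_i$.

Standard Gaussian bounds give $\sum a_ia_i^\top\preceq Cn\,\mathrm{Id}$ and $\max|a_i|^2\le C(d+\log n)$ with probability at least $1-C/n$. On these events, for $|x|\le b+1$,
$$cn\,\mathrm{Id}\preceq\nabla^2F(x)-\nabla^2F_0\preceq Cn\,\mathrm{Id},\qquad h(x)\le C(d+\log n)/n.$$
For $d/n$ small, the ellipsoid of Lemma 9 lies within distance $1$ of $\hat x$. Apply Lemma 9 and Theorem 3 with $K=L$. ∎

This includes the logistic example of [9], where $|\hat x|=1$. It extends the range of vanishing error from $d\ll\sqrt n$ to $d\le n^{1-\varepsilon}$.

**Crossed random effects.** Consider an $M\times M$ table of binary or Poisson observations. Cell $(r,s)$ has linear predictor $u_r+v_s$ plus a fixed offset, and $(u,v)$ is Gaussian. Then $d=2M$ and $n=M^2$, so $d^2/n$ does not vanish.

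Suppose the fitted variances $w_i$ at the mode are at least a constant $w_0>0$. The unweighted two-way layout has leverage $(2M-1)/M^2$, so $\hat h\le2/(w_0M)$. On the ellipsoid of Lemma 9, each linear predictor moves by at most $A\hat h\sqrt d\to0$. By (1.2), the lemma applies with $\lambda=2$ for large $M$. Theorem 3 gives
$$\log Z=-\Gamma_L(m)+O(M^{1-L}).$$
So $\Gamma_2$ already has vanishing error in this model, where the uncorrected Laplace approximation was found to fail in [17].

## 6. Proof of Theorem 4

**(a)** Follow Section 4 at the mode, with $j=0$ in place of $j_t$. The operator $\mathcal K$ is now defined without subtracting expectations, and the classical expansion is $\Psi(t)\sim\sum t^{2k}\hat b_k$. Put
$$\bar\delta_i=d^{1/4}\delta_i,\qquad\bar\delta=d^{1/4}\delta=(h\sqrt d)^{1/2}\le1.$$
We claim that
$$[y^{(k)}]\le C\bar\delta^k,\qquad\|y_i^{(k)}-\mathbb Ey_i^{(k)}\|_{L^2}\le C\delta_i\bar\delta^k,$$
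$$\|\mathbb Ey^{(k)}\|_w\le Cd^{1/4}\bar\delta^k,\qquad|\mathbb Ey_i^{(k)}|\le C\bar\delta_i\bar\delta^k.$$
These hold for $k=0$. Assume them below $k$. Lemma 8 gives $[\zeta^{(k)}]\le C\bar\delta^k$ as before, and hence the first two bounds.

To estimate $\mathbb E\zeta^{(k)}$, split each factor in (4.6) into its mean and its centred part.

- Terms with no centred factor have $\|\cdot\|_w$ norm at most $Cd^{1/4}\bar\delta^k$.
- Terms with exactly one centred factor have mean zero.
- The remaining terms have means at most $C\delta_i^2\bar\delta^{k-1}$. These means have $\|\cdot\|_w$ norm at most $C\sqrt d\,\delta\bar\delta^{k-1}=Cd^{1/4}\bar\delta^k$.

Now (4.1) gives the last two bounds. Thus (4.7) holds with $\bar\delta_i,\bar\delta$ in place of $\delta_i,\delta$.

We also need the mean of the exact process. The mean of the tilted measure is a $2$-Lipschitz function of $j$, since its covariance is at most $2\,\mathrm{Id}$. It vanishes at $j_t$, and $|j_t|\le C\sqrt{dh}$ by (4.1)–(4.3). So at $j=0$,
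$$|\mathbb Ey_i|\le C\bar\delta_i\bar\delta\le r/2$$
when $h\sqrt d$ is small. The bound (4.3) holds about this mean. Hence $\|y_i\|_{L^4}\le C\bar\delta_i$, and the estimates defining $\varepsilon_i$ remain valid.

These are all the inputs to the proof of (4.10). That proof now gives
$$\Big|\Psi(1)-\sum_{k<L}\hat b_k\Big|\le C\Big(\sum_iw_i\bar\delta_i^2\Big)\bar\delta^{2L}\le Cd^{3/2}(h\sqrt d)^L.$$
In Step 5 the linear term of $F-U$ vanishes, because $\nabla F(0)=j=0$. That step therefore gives $|\mathcal E|\le C\sum w_i\varepsilon_i\le Cdh^L$. This proves (a).

**(b)** Let $M\to\infty$ through the integers. Put $d=M^2$, $\phi(u)=e^u-1-u$ and
$$F(x)=M\sum_{r=1}^d\phi(x_r)+M\phi(a_0\cdot x),\qquad a_0=(1,\dots,1)/M.$$
This is a Poisson regression with a flat prior. It has $d+1$ unit covariate vectors, each repeated $M$ times, and all counts equal $1$. So $n=M(d+1)$ and $d\sim n^{2/3}$. The mode is $0$, with $\hat H=M(\mathrm{Id}+a_0a_0^\top)$ and $h\le1/M$.

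Let $G_1,\dots,G_d$ be independent Gamma$(M)$ variables, and put $\xi=M^{-1}\sum_r\log(G_r/M)$. Stirling's formula gives
$$\log Z+\Gamma_1(0)=\frac M{12}+\log\mathbb Ee^{-M\phi(\xi)}+O(1),$$
and, for every real $\theta$,
$$\frac1M\log\mathbb Ee^{M\theta\xi}\to\frac{\theta(\theta-1)}2.$$
By the Gärtner–Ellis theorem and Varadhan's lemma,
$$\frac{\log Z+\Gamma_1(0)}M\to\gamma:=\frac1{12}-\min_u\Big\{\tfrac12(u+\tfrac12)^2+\phi(u)\Big\}.$$
The minimizer satisfies $e^u=\frac12-u$. It is nonzero, so it is transcendental by Lindemann's theorem. Therefore
$$\gamma=\tfrac7{12}+2u-\tfrac12(u+\tfrac12)^2$$
is irrational.

On the other hand, group repeated observations in (1.3). Every vertex factor then equals $M$. For $1\le r,r'\le d$,
$$h_{rr'}=\frac{\mathbf 1_{r=r'}}M-\frac1{2M^3},\qquad h_{r0}=\frac1{2M^2},\qquad h_{00}=\frac1{2M}.$$
So each $\hat b_k$ is a Laurent polynomial in $M$ with rational coefficients. Thus $M^{-1}\sum_{k<L}\hat b_k$ tends to a rational number or to $\pm\infty$, and never to $\gamma$. Hence $\liminf|\mathrm{Rem}_L|/M>0$ for every $L$.

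Finally, on the line $x=ua_0$,
$$\Gamma_1(ua_0)=M^3\phi(u/M)+M\phi(u)+\tfrac12Mu+\tfrac12\log(1+e^{u-u/M})+\text{const}.$$
For large $M$, its derivative is negative at $u=-1$ and positive at $u=0$. By permutation symmetry, a zero in between is a critical point of $\Gamma_1$ on $\mathbb R^d$. The leverage there is at most $e/M$. Theorem 3 with $K=1$ and $L=3$ gives error $O(dM^{-3})=O(1/M)$. ∎
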